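\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\kk{{\bf k}}
\def\cA{\mathcal{A}}
\def\d{\partial}
\begin{document}

\title{Why is the Kummer surface one loop exact?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontsevich and Odesskii showed by large computations that on any Kummer surface in $\P^3$ the amplitudes with one loop exact Fourier transform form a space of dimension six. We give a short proof which needs no computer, no explicit equation of the surface and no formal wave functions. Six amplitudes come from the count $16-10=6$ and the Stokes formula on a small torus. There are no others by the B\'ezout count $2\cdot3=6$. We also give a direct proof of the projective invariance of the problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the paper \cite{KO} of Kontsevich and Odesskii. Motivated by identities of Etingof, Kazhdan and Polishchuk \cite{EKP}, they ask when the stationary phase expansion of a Fourier integral stops after its leading term.

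Let $\kk$ be an algebraically closed field of characteristic zero. By a germ we mean a formal power series over $\kk$ centered at some point; over $\C$ one may equally use analytic germs. Let $f,g$ be germs in $x=(x_1,\dots,x_n)$, and assume that $\det f''$ is not identically zero. For a variable point $t$ put
\begin{equation}\label{phi}
y_i=-\frac{\d f}{\d x_i}(t),\qquad \hat f=f(t)+t\cdot y,\qquad \varphi(x)=f(x)+x\cdot y-\hat f .
\end{equation}
Then $\varphi$ has a critical point at $x=t$ with critical value $0$. Geometrically, $\varphi$ is the equation of the tangent hyperplane to the graph $x_{n+1}=f(x)$, restricted to this graph. The stationary phase expansion at $t$ has the form
\begin{equation}\label{S}
\int g(x)\,e^{\frac{f(x)+x\cdot y}{\hbar}}\,d^nx=(2\pi\hbar)^{\frac n2}e^{\frac{\hat f}{\hbar}}\,S(g),\qquad S(g)=\sum_{k\ge0}a_k\hbar^k,
\end{equation}
where $a_0=g(t)\det(-f''(t))^{-1/2}$.

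{\bf Definition 1.1} (\cite{KO}). Let $V_f$ be the vector space of germs $g$ for which $a_k$ vanishes identically in $t$ for every $k\ge1$. Its dimension is the {\it rank} of $f$. The germ $f$, and its graph, are {\it admissible} if the rank is positive.

Our goal is a simple proof of the following result, which is Theorem 5.6.1 of \cite{KO}.

{\bf Theorem 1.1.} {\it Let $\Sigma\subset\P^3$ be any Kummer surface, that is, a quartic with $16$ nodes. In any affine chart, let $x_3=f(x_1,x_2)$ be the germ of $\Sigma$ at a smooth point. Then $f$ is admissible and $\dim V_f=6$.}

In \cite{KO} the problem is first translated into the language of formal wave functions. The inequality $\dim V_f\ge6$ is then checked by applying the dual quartic, as a differential operator, to an explicit distribution. The inequality $\dim V_f\le6$ rests on a much larger computation, outlined in Section 7 of that paper, which brings the system $a_1=a_2=a_3=0$ to involutive form. Remark 5.6.2 there asks for a more transparent argument. We know of no other proof in the literature.

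{\bf Remark 1.1.} Several ideas below come from earlier work. The description of the six amplitudes by odd theta functions, including the basis in Lemma 4.1, is stated in \cite[Section 5.6]{KO}; we supply the reason why they are admissible. That a polynomial equation of a hypersurface gives finitely many differential equations for an amplitude is shown in \cite[Section 4.4]{KO}, and a count of symbols is used for another example in \cite[Lemma 5.5.1]{KO}. Our observation is that the symbols can be read off from the tangent hyperplane section. The relation between oscillatory integrals and periods over vanishing cycles is classical \cite{AGV}, and so is the reduction of rational forms modulo exact ones \cite{Gr}. Finite stationary phase expansions and vanishing cycles also appear in the study of volumes of hyperplane sections, see \cite{Ag,Sh}.

The paper is arranged as follows.

In Section 2 we recall the standard rules for formal integrals.

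In Section 3 we give a criterion for admissibility of a surface in terms of exact $2$-forms.

In Section 4 we apply it to Kummer surfaces and obtain $\dim V_f\ge6$.

In Section 5 we prove that $\dim V_f\le6$ for every non-ruled algebraic surface. This completes the proof of Theorem 1.1.

In Section 6, which is not needed for Theorem 1.1, we prove projective invariance for all $n$. Section 7 contains two questions.

\section{Formal integrals}

Let $\varphi$ be a function with a non-degenerate critical point and critical value $0$, and let $\omega$ be an $n$-form. We write the stationary phase expansion at this point as
$$\int e^{\frac{\varphi}{\hbar}}\omega=(2\pi\hbar)^{\frac n2}\sum_{k\ge0}a_k(\varphi,\omega)\,\hbar^k .$$
Thus $a_k=a_k(\varphi,g\,d^nx)$ in (\ref{S}). Up to the common factor $\det(-\varphi'')^{-1/2}$, each $a_k(\varphi,\omega)$ is a universal polynomial over $\mathbb Q$ in $1/\det\varphi''$ and finitely many Taylor coefficients of $\varphi,\omega$ at the critical point \cite[Section 7.7]{Ho}. We use three familiar rules.

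{\bf 1.} The expansion does not depend on the choice of local coordinates.

{\bf 2.} It may be differentiated under the integral sign with respect to parameters and to $\hbar$.

{\bf 3.} (Wick formula.) $\displaystyle\int u^iv^je^{\frac{uv}{\hbar}}du\wedge dv=\delta_{ij}\,i!\,(-\hbar)^i\int e^{\frac{uv}{\hbar}}du\wedge dv$.

In each order in $\hbar$ these rules are universal algebraic identities between Taylor coefficients, so they hold for formal germs in characteristic zero.

We also use the Lefschetz principle: an identity between rational functions on a variety is defined over a finitely generated field, so it may be checked over $\C$.

\section{Admissibility in terms of exact forms}

In this section $n=2$ and $\kk=\C$.

{\bf Lemma 3.1.} {\it Let $U\subset\C^3$ be the graph of a holomorphic function $f$ with nowhere vanishing Hessian, and let $\omega=g\,dx_1\wedge dx_2$ be a holomorphic form on $U$. Suppose that $\omega/\ell^2$ is exact on $U\setminus\{\ell=0\}$ for a dense set of affine-linear functions $\ell$ on $\C^3$. Then $a_k=0$ for all $k\ge1$.}

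{\bf Proof.} Fix $t$. By the Morse lemma there are local coordinates $u,v$ on $U$ in which the function (\ref{phi}) is $\varphi=uv$. Write
$$\omega=\sum_{i,j\ge0}c_{ij}u^iv^j\,du\wedge dv .$$
By rules 1 and 3, $a_k$ is a multiple of $c_{kk}$.

Let $T$ be the torus $|u|=|v|=\varepsilon$, with $\varepsilon$ small. If $\ell$ has no zeros on $T$, then $\int_T\omega/\ell^2=0$. This follows from the Stokes formula when $\ell$ is in the given dense set, and by continuity otherwise. In particular we can take $\ell=\varphi-z$, where $z$ is any constant with $|z|<\varepsilon^2$. On $T$ we have $(uv-z)^{-2}=\sum_{k\ge1}kz^{k-1}(uv)^{-k-1}$, so
$$0=\frac1{(2\pi\sqrt{-1})^2}\int_T\frac{\omega}{(uv-z)^2}=\sum_{k\ge1}k\,c_{kk}\,z^{k-1}.$$
Hence $c_{kk}=0$ for all $k\ge1$. $\square$

\section{Kummer surfaces in $\P^3$}

We need two classical facts about a Kummer surface $\Sigma$, see \cite[Chapter 10]{BL} and \cite{Ca}.

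{\bf (K1)} There are an abelian surface $\cA$, an ample divisor $\Theta$ with $\Theta^2=2$, and a morphism $\pi:\cA\to\P^3$ with $\pi^*\mathcal O(1)\cong\mathcal O(2\Theta)$, which identifies $\Sigma$ with the quotient of $\cA$ by the involution $\sigma=-1$. It is \'etale over the smooth points of $\Sigma$.

{\bf (K2)} The surface $\Sigma$ is birational to a K3 surface, so it is not ruled. In particular it is not developable, that is, $\det f''$ is not identically zero.

We call a form on $\cA$ even or odd according to the sign by which $\sigma$ acts on it. Let $\alpha_1,\alpha_2$ be a basis of translation invariant $1$-forms. They are closed and odd, while functions coming from $\Sigma$ are even.

For a plane $H\subset\P^3$ put $C_H=\pi^*H$. Let $W_H$ be the space of odd rational $2$-forms on $\cA$ with polar divisor at most $2C_H$. The curve $C_H$ is connected because it is ample. For general $H$ it is smooth by Bertini's theorem.

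{\bf Lemma 4.1.} {\it Suppose that $C_H$ is smooth, and let $z_1,z_2,z_3$ be affine coordinates on $\P^3\setminus H$. Then the six forms
\begin{equation}\label{six}
dz_i\wedge\alpha_j=d(z_i\alpha_j),\qquad i=1,2,3,\quad j=1,2,
\end{equation}
are a basis of $W_H$. In particular, every form in $W_H$ is exact on $\cA\setminus C_H$.}

{\bf Proof.} By Riemann--Roch, the space of all $2$-forms with polar divisor at most $2C_H$ has dimension $(4\Theta)^2/2=16$. It contains the even forms $q(z)\,\alpha_1\wedge\alpha_2$ with $\deg q\le2$. These span a space of dimension $10$, since $\Sigma$ lies on no quadric. So $\dim W_H\le6$. The forms (\ref{six}) belong to $W_H$, and it remains to see that they are linearly independent.

A linear relation between them says that $\eta=l_1(z)\alpha_1+l_2(z)\alpha_2$ is closed, where $l_1,l_2$ are linear forms. Locally $\eta=\beta/w$, where $\beta$ is regular and $w$ is an equation of $C_H$. Closedness gives $dw\wedge\beta=w\,d\beta$. Hence $\beta$ is proportional to $dw$ along $C_H$, and
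$$\eta=r\,\frac{dw}{w}+(\text{a regular form}).$$
The residue $r|_{C_H}$ is a well-defined regular function on a connected projective curve, so it is constant. It is also odd, because $\eta$ is odd. Therefore it is zero, and $\eta$ is regular on all of $\cA$. Then $l_1(z),l_2(z)$ are constant on $\cA$. Since $\Sigma$ lies in no plane, $l_1=l_2=0$. $\square$

Now take any affine chart, with coordinates $x_1,x_2,x_3$ and plane at infinity $H_\infty$. We do not assume that $C_{H_\infty}$ is smooth. Let $x_3=f(x_1,x_2)$ be a germ of $\Sigma$ at a smooth point, and lift it to $\cA$. Each $\omega\in W_{H_\infty}$ can then be written as $g\,dx_1\wedge dx_2$, and the germ $g$ determines $\omega$.

{\bf Theorem 4.1.} {\it These germs $g$ form a six-dimensional subspace of $V_f$.}

{\bf Proof.} Let $\ell$ be a general affine-linear function and $H$ the plane $\ell=0$. The divisor of $\ell$ on $\cA$ is $C_H-C_{H_\infty}$, so
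$$\ell^{-2}\,W_{H_\infty}=W_H .$$
By Lemma 4.1, $\dim W_{H_\infty}=6$, and $\omega/\ell^2$ is exact on $\cA\setminus C_H$ for each $\omega\in W_{H_\infty}$.

The functions $x_1,x_2,f,g$ are rational on $\cA$, and hence so is $a_k\det(-f'')^{1/2}$. To prove that it vanishes, we may assume that $\kk=\C$ and work on a small open subset of $\cA$ around a general point. There Lemma 3.1 applies. $\square$

\section{An upper bound for the rank}

\subsection{Differential equations in the algebraic case}

Here $n$ is arbitrary. Let $E$ be the field of fractions of the ring of germs in $t$, with $\det(-f''(t))^{1/2}$ adjoined. Then $S(g)\in E[[\hbar]]$. Since $f''$ is invertible over $E$, the partial derivatives $\d_i=\d/\d y_i$ are well-defined commuting derivations of $E$. Their common kernel is $\kk$, and $\d_i\hat f=t_i$.

The operator $\hbar\d_i$ multiplies the integrand of (\ref{S}) by $x_i$, and the operator $-\hbar^2\d_\hbar-\hbar\sum y_i\d_i$ multiplies it by $f(x)$. Applying them to the right hand side we get $S(x_ig)=X_iS(g)$ and $S(fg)=X_{n+1}S(g)$, where
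\begin{equation}\label{X}
X_i=t_i+\hbar\d_i\quad(i\le n),\qquad X_{n+1}=f(t)-\hbar\Big(\sum_{i=1}^ny_i\d_i+\frac n2+\hbar\d_\hbar\Big).
\end{equation}
Hence for any polynomial $P$ in $n+1$ variables, with the factors in each monomial taken in any order,
\begin{equation}\label{P}
S\big(P(x,f(x))\,g\big)=P(X_1,\dots,X_{n+1})\,S(g).
\end{equation}

Suppose that the graph of $f$ lies on the hypersurface $F=0$, where $F$ is an irreducible polynomial of degree $d$. Restrict $F$ to the tangent hyperplane at $t$ and decompose it into homogeneous parts in $\xi=(\xi_1,\dots,\xi_n)$:
\begin{equation}\label{Q}
F\big(t+\xi,\ f(t)-y\cdot\xi\big)=Q_2(\xi)+\dots+Q_d(\xi),\qquad Q_m\in E[\xi].
\end{equation}

{\bf Theorem 5.1.1.} {\it We have $\dim_\kk V_f\le\dim_E E[\xi]/(Q_2,\dots,Q_d)$.}

{\bf Proof.} For $h\in E$ write
$$F(X_1,\dots,X_{n+1})\,h=\sum_m\hbar^mD_mh,\qquad D_m\in E[\d_1,\dots,\d_n].$$
In (\ref{X}) each $\d_i$ comes with one factor $\hbar$, and $\hbar\d_\hbar$ acts on each power of $\hbar$ by a scalar. So $D_m$ has order at most $m$. Its symbol of order $m$ is the coefficient of $\hbar^m$ in $F(t+\hbar\xi,f(t)-\hbar y\cdot\xi)$, which is $Q_m$.

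If $g\in V_f$, then $S(g)=a_0\in E$. Formula (\ref{P}) with $P=F$ gives $D_ma_0=0$ for all $m$. The map $g\mapsto a_0$ is injective, so it suffices to bound the space of solutions $h\in E$ of the system $D_2h=\dots=D_dh=0$. This is done by the usual Wronskian argument, which we recall.

We may assume that the quotient ring has a finite basis of monomials $M_1,\dots,M_N$. By induction on the order, every operator in $E[\d_1,\dots,\d_n]$ is an $E$-linear combination of the $M_j(\d)$ modulo the left ideal generated by $D_2,\dots,D_d$. Let $h_0,\dots,h_N$ be solutions. The $N+1$ vectors $(M_j(\d)h_\nu)_j\in E^N$ are linearly dependent. Thus there are $c_\nu\in E$, not all zero, such that
$$\sum_\nu c_\nu\,Dh_\nu=0\qquad\text{for all }D\in E[\d_1,\dots,\d_n].$$
Choose such a relation with the fewest non-zero $c_\nu$, one of them equal to $1$. Apply $\d_i$ and subtract the relation for $\d_iD$. This gives a shorter relation with coefficients $\d_ic_\nu$, so they all vanish. Hence $c_\nu\in\kk$, and $D=1$ shows that $h_0,\dots,h_N$ are linearly dependent over $\kk$. $\square$

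\subsection{The case of surfaces}

{\bf Corollary 5.2.1.} {\it If $n=2$ and the surface $F=0$ is not ruled, then $\dim V_f\le6$.}

{\bf Proof.} If the binary forms $Q_2,Q_3$ have no common zero on $\P^1$, then $E[\xi_1,\xi_2]/(Q_2,Q_3)$ has dimension $2\cdot3=6$, and Theorem 5.1.1 gives the result.

Otherwise the general point of the surface lies on a line with contact of multiplicity at least four. Such a surface is ruled by the Cayley--Salmon theorem. For completeness we give Salmon's argument, cf.\ \cite{Ka}. The resultant of $Q_2,Q_3$ is a rational function on the surface, so we may work over $\C$ near a general point. There $f''$ has two holomorphic fields of isotropic directions. One of them, which after a linear change of $x_1,x_2$ we write as $\xi=(1,\mu(x))$, satisfies
$$f''(\xi,\xi)=0,\qquad f'''(\xi,\xi,\xi)=0 .$$
Let $\dot\xi=(0,\dot\mu)$ be the derivative of $\xi$ along itself. Differentiating the first equation along $\xi$ and using the second, we get $f''(\xi,\dot\xi)=0$. Since $f''$ is non-degenerate and $\xi$ is isotropic, $\dot\xi$ is proportional to $\xi$, and so $\dot\xi=0$. Thus the integral curves of $\xi$ are straight lines. By the first equation $f$ is affine-linear on each of them, so the surface is ruled. $\square$

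{\bf Proof of Theorem 1.1.} Theorem 4.1 gives $\dim V_f\ge6$. Corollary 5.2.1 and (K2) give $\dim V_f\le6$. $\square$

{\bf Remark 5.2.1.} For any $n$, the common zeros of $Q_2,\dots,Q_d$ in $\P^{n-1}$ are the directions of the lines on the hypersurface through its generic point. So by Theorem 5.1.1 an algebraic hypersurface of infinite rank is covered by lines. The same holds for its dual, which has the same rank by Fourier inversion. This is the algebraic case of Conjecture 9.1 of \cite{KO}.

\section{Projective invariance}

The proof above works in every affine chart, so it does not use projective invariance. In \cite[Section 3]{KO} this invariance is deduced from a correspondence with distributions on cones in $n+2$ variables. It also follows directly from (\ref{P}).

Let $\ell,\ell_1,\dots,\ell_{n+1}$ be linearly independent affine-linear functions of $x_1,\dots,x_{n+1}$, with $\ell\ne0$ at the base point of the graph of $f$. Suppose that in the coordinates $\tilde x_i=\ell_i/\ell$ the same germ of hypersurface is the graph of $\tilde f$.

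{\bf Theorem 6.1.} {\it The rule $\tilde g\,d^n\tilde x=\ell^{-\frac{n+2}2}g\,d^nx$ defines an isomorphism $V_f\cong V_{\tilde f}$.}

For the proof we need the following

{\bf Lemma 6.1.} {\it If $h$ is an invertible function, then $a_k(h\varphi,h^{k+\frac n2}\omega)=\pm a_k(\varphi,\omega)$, the sign depending on the choice of square roots.}

{\bf Proof.} For constant $h$ this is a rescaling of $\hbar$. So let $h=e^b$, where $b$ vanishes at the critical point. Put $\varphi_s=e^{sb}\varphi$ and $\omega_s=e^{s(k+\frac n2)b}\omega$. By rule 2,
$$\frac{d}{ds}\int e^{\frac{\varphi_s}{\hbar}}\omega_s=\Big(k+\frac n2-\hbar\d_\hbar\Big)\int e^{\frac{\varphi_s}{\hbar}}\,b\,\omega_s .$$
The right hand side has no term in $\hbar^{k+\frac n2}$. So $a_k(\varphi_s,\omega_s)$, which is a polynomial in $s$, is constant. $\square$

{\bf Proof of Theorem 6.1.} Let $g\in V_f$ and $k\ge1$. In the new chart the equation of the tangent hyperplane is $\varphi/\ell$, up to a factor depending only on $t$. By Lemma 6.1 this factor does not affect the vanishing of $a_k$, and
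$$a_k\big(\varphi/\ell,\ \ell^{-\frac{n+2}2}g\,d^nx\big)=\pm\,a_k\big(\varphi,\ \ell^{k-1}g\,d^nx\big).$$
By (\ref{P}), the right hand side is, up to sign, the coefficient of $\hbar^k$ in $\ell(X_1,\dots,X_{n+1})^{k-1}S(g)$. But $S(g)$ does not depend on $\hbar$, and each $X_i$ raises the degree in $\hbar$ by at most one. So this coefficient is zero, and $\tilde g\in V_{\tilde f}$. Exchanging the two charts gives the inverse map. $\square$

\section{Open questions}

{\bf 1.} The Segre cubic in $\P^4$ has rank $24$ by a computation in \cite[Section 5.9]{KO}. Can its amplitudes also be obtained from a count of exact forms on a finite cover?

{\bf 2.} Which other surfaces in $\P^3$ have a finite cover carrying a rational $2$-form $\omega\neq0$ such that $\omega/\ell^2$ is exact on a fixed dense open set minus $\{\ell=0\}$, for general $\ell$? By Lemma 3.1, any such surface with non-zero Hessian is admissible.

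\end{document}
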